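\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\m{\mathfrak{m}}
\def\q{\mathfrak{q}}
\def\one{\mathbf{1}}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Toric singularities without lim Ulrich sequences]{Toric singularities without\\ lim Ulrich sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

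\begin{abstract}
We find a polyhedral obstruction to the existence of weakly lim Ulrich sequences, and in particular of Ulrich modules, over normal toric singularities in any characteristic. As a consequence, in each dimension at least three, almost all cyclic quotient singularities of prime order have no such sequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field. Let $\Lambda$ be a lattice of rank $d$, and let $\sigma$ be a pointed $d$-dimensional rational polyhedral cone in $\Lambda_\R$. The associated toric singularity is the complete local ring
\[
R = K[[\sigma \cap \Lambda]].
\]
It is normal and Cohen--Macaulay \cite{Hochster}, and it is strongly $F$-regular if $K$ has positive characteristic. Its maximal ideal $\m$ is generated by the monomials $z^u$, for $u$ in the set $S_+$ of nonzero lattice points of $\sigma$.

For a finitely generated $R$-module $M$, write $\mu(M)$ for the minimal number of generators and $e(M) = e(R) \rank M$ for the multiplicity. If $x$ is a system of parameters, the nonnegative integer
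\[
\chi_1(x;M) = \ell(M/xM) - e(x;M)
\]
measures how far $M$ is from being maximal Cohen--Macaulay. A nonzero maximal Cohen--Macaulay module satisfies $\mu(M) \leq e(M)$, and it is an \emph{Ulrich module} if equality holds. The following asymptotic substitute is due to Ma \cite{Ma}.

\begin{definition}
A sequence of finitely generated modules $M_i$ of positive rank is weakly lim Ulrich if
\[
\lim_{i \to \infty} \frac{e(M_i)}{\mu(M_i)} = 1 \quad \mbox{ and } \quad \lim_{i \to \infty} \frac{\chi_1(x;M_i)}{\mu(M_i)} = 0,
\]
for every system of parameters $x$.
\end{definition}

\noindent It suffices to check the second condition for one system of parameters \cite[Section~2]{Ma}. Lim Ulrich sequences, for which each higher Koszul homology module is required to be asymptotically negligible, are weakly lim Ulrich, and so is the constant sequence given by an Ulrich module.

Ma constructed these sequences for standard graded domains in positive characteristic, used them to prove Lech's conjecture for standard graded base rings, and asked whether they exist over complete local domains of positive characteristic in general. Yhee found two-dimensional counterexamples \cite{Yhee}, but her rings are neither normal nor Cohen--Macaulay, and the argument depends on this. Here we answer the question negatively for normal Cohen--Macaulay rings, and even for isolated quotient singularities.

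The obstruction comes from a single facet of the \emph{Newton polyhedron} $\Gamma$, the convex hull of $S_+$. Let $P$ be a bounded facet of $\Gamma$, let $\deg : \Lambda \rightarrow \Z$ be its primitive inner normal, and let $\Lambda_0$ be the kernel of $\deg$. We call the value of $\deg$ on $P$ the \emph{height} of $P$, and say that $P$ is \emph{spanning} if the differences of its lattice points generate $\Lambda_0$. Volumes and mixed volumes of polytopes parallel to $P$ are normalized so that a unimodular simplex for $\Lambda_0$ has volume one and $V(P, \ldots, P) = \Vol(P)$.

\begin{theorem} \label{criterion}
Suppose $d \geq 3$, and let $P$ be a bounded spanning facet of $\Gamma$ of height two. Suppose there is a lattice polytope $Q$ in $\sigma \cap \{\deg = 3\}$ such that
\begin{enumerate}
\item $V(Q, P, \ldots, P) > \Vol(P)$, and
\item $u + v$ is a sum of three elements of $S_+$ whenever $u$ is a lattice point of $Q$ and $v$ is a vertex of $\Gamma$ outside $P$.
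\end{enumerate}
Then there are a system of parameters $x$ and a constant $\varepsilon > 0$ such that
\[
\mu(M) \leq (1 - \varepsilon)\, e(M) + 2 \chi_1(x;M)
\]
for every finitely generated $R$-module $M$. In particular, $R$ has no weakly lim Ulrich sequence.
\end{theorem}

\noindent Condition (2) is vacuous when $P$ is the only bounded facet of $\Gamma$.

These hypotheses may look special, but a typical quotient singularity satisfies them. For a prime $q$ and a point $a$ in $\P^{d-1}(\F_q)$, let
\[
\Lambda_a = \{ u \in \Z^d \ | \ a_1 u_1 + \cdots + a_d u_d \equiv 0 \bmod q \},
\]
and let $R_a = K[[\R^d_{\geq 0} \cap \Lambda_a]]$ be the cyclic quotient singularity of type $\frac{1}{q}(a_1, \ldots, a_d)$.

\begin{theorem} \label{almost all}
Fix $d \geq 3$. The proportion of points $a$ in $\P^{d-1}(\F_q)$ such that $R_a$ has a weakly lim Ulrich sequence tends to zero as the prime $q$ tends to infinity.
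\end{theorem}

\noindent The singularity $R_a$ is isolated if no $a_i$ vanishes, so there are isolated examples in every dimension at least three and in every characteristic. The bound on the dimension is sharp. Toric surface singularities have minimal multiplicity, and therefore have Ulrich modules \cite{BHU}.

\begin{remark}
The closest earlier work is that of Iyengar, Ma, Walker, and Zhuang \cite{IMWZ}, who constructed two-dimensional Cohen--Macaulay rings without Ulrich modules, some of them normal and Gorenstein. The idea of playing a reduction of $\m$ against generators of slightly larger order comes from their examples and from those of Yhee. Normal surface singularities without Ulrich modules are never rational. Theorem~\ref{criterion} applies to rational and $F$-regular singularities, and it bounds $\mu(M)/e(M)$ away from one uniformly in the rank, even for modules that are only approximately Cohen--Macaulay.
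\end{remark}

Here are two explicit singularities to which Theorem~\ref{criterion} applies. The first is a three-dimensional quotient singularity, and the second is Gorenstein.

\begin{example} \label{threefold}
Let $\sigma$ be the cone in $\R^3$ spanned by $(1,0,2)$, $(1,2,2)$, and $(4,1,2)$, and let $\deg$ be the last coordinate. The slice of $\sigma$ in degree one is the triangle with vertices $(\frac12, 0)$, $(\frac12, 1)$, and $(2, \frac12)$, which has no lattice points. So the only bounded facet of $\Gamma$ is the slice $P$ in degree two. It is spanning, and $\Vol(P) = 6$. The slice in degree three contains the rectangle $Q = [2,4] \times [1,2]$, and
\[
V(Q,P) = 2 \cdot 2 + 1 \cdot 3 = 7.
\]
Hence $R$ has no weakly lim Ulrich sequence. In the coordinates given by the facets of $\sigma$, this ring consists of the power series in the monomials $z_1^i z_2^j z_3^k$ with
\[
i + j \equiv 0 \bmod 6 \quad \mbox{ and } \quad 8i + j + k \equiv 0 \bmod 12.
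\]
\end{example}

\begin{example}
Write $|\alpha|$ for the sum of the coordinates of a vector $\alpha$. Let $\Lambda$ be the rank eight lattice of pairs $(\alpha, \beta)$ in $\Z^3 \times \Z^6$ such that $|\beta| = 2 |\alpha|$ and the coordinates of $\alpha$ all have the same parity. Let $\sigma$ be the cone where all nine coordinates are nonnegative. The vector $(1, \ldots, 1)$ is in $\Lambda$, and it generates the ideal of interior lattice points, so $R$ is Gorenstein.

Set $\deg (\alpha, \beta) = |\alpha|$. There are no lattice points of degree one in $\sigma$, and the only bounded facet of $\Gamma$ is $P = \Delta_2 \times 4 \Delta_5$, where $\Delta_k$ is a unimodular $k$-simplex. The lattice points of degree three span $Q = \{ (1,1,1) \} \times 6 \Delta_5$. Then
\[
\Vol(P) = \binom{7}{2} 4^5 = 84 \cdot 4^4, \qquad V(Q, P, \ldots, P) = 6 \binom{6}{2} 4^4 = 90 \cdot 4^4,
\]
and again there is no weakly lim Ulrich sequence.
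\end{example}

\section{Preliminaries} \label{preliminaries}

Ulrich asked in 1984 whether every Cohen--Macaulay local ring has a nonzero maximal Cohen--Macaulay module with $\mu(M) = e(M)$ \cite{Ulrich}. Positive answers followed for rings of minimal multiplicity and two-dimensional standard graded Cohen--Macaulay domains \cite{BHU}, for strict complete intersections \cite{HUB}, and for Veronese rings in characteristic zero \cite{ES}. Hanes observed that modules with $\mu(M)/e(M)$ close to one are enough for applications to multiplicities under flat extensions \cite{Hanes}. The sequences introduced in \cite{Ma} relax the Cohen--Macaulay condition as well, and Iyengar, Ma, and Walker have used them to bound multiplicities and Betti numbers of finite free complexes \cite{IMW}.

\vspace{10 pt}

We use two facts about mixed volumes. First, $V(Q, P, \ldots, P)$ depends only on the values of the support function of $Q$ at the facet normals of $P$. So if $P$ is a simplex, and the simplex with the same outer facet normals circumscribed about $Q$ is a translate of $\lambda P$, then
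\begin{equation} \label{circumscribed}
V(Q, P, \ldots, P) = \lambda \Vol(P).
\end{equation}
The second is Bernstein's theorem \cite{Bernstein}. Its proof by toric intersection theory \cite[Section~5.5]{Fulton} is valid over any algebraically closed field.

\begin{proposition} \label{Bernstein}
Let $P_1, \ldots, P_{d-1}$ be lattice polytopes for $\Lambda_0$. General Laurent polynomials supported in these polytopes cut out a finite subscheme of $\Spec K[\Lambda_0]$ of length $V(P_1, \ldots, P_{d-1})$.
\end{proposition}

The inequality in Theorem~\ref{criterion} will come from the following standard bound on the degenerations of a pencil of matrices.

\begin{lemma} \label{pencil}
Let $Y(t)$ be a matrix of polynomials of degree at most one. Let $\rho$ be its rank over the field of rational functions, and let $\rho(t)$ be its rank at $t \in K$. Then
\[
\sum_{t \in K} (\rho - \rho(t)) \leq \rho.
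\]
\end{lemma}

\begin{proof}
A nonzero $\rho \times \rho$ minor has degree at most $\rho$, and it vanishes to order at least $\rho - \rho(t)$ at $t$.
\end{proof}

We will also need to compare ranks. If $\varphi$ is a linear map of finite-dimensional vector spaces that intertwines endomorphisms $\alpha$ of the source and $\alpha'$ of the target, then $\varphi$ maps the image of $\alpha$ onto the image of $\alpha' \varphi$, and hence
\begin{equation} \label{intertwine}
\rank \alpha' - \dim \coker \varphi \ \leq \ \rank \alpha \ \leq \ \rank \alpha' + \dim \ker \varphi.
\end{equation}

Finally, let $\cL = \SL_d(\R)/\SL_d(\Z)$ be the space of lattices of covolume one in $\R^d$, with its invariant probability measure. The next two results are used only for Theorem~\ref{almost all}. The first is a case of Moore's ergodicity theorem \cite{Moore}. The second is the equidistribution of Hecke points, in the form proved by Goldstein and Mayer \cite{GM}; see also \cite{COU}.

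\begin{proposition} \label{ergodic}
The group of positive diagonal matrices of determinant one acts ergodically on $\cL$.
\end{proposition}

\begin{proposition} \label{Hecke}
As the prime $q$ tends to infinity, the uniform probability measures on the sets $\{ q^{-1/d} \Lambda_a \ | \ a \in \P^{d-1}(\F_q) \}$ converge weakly to the invariant measure on $\cL$.
\end{proposition}

\section{Fibers of the blowup} \label{fibers}

In this section and the next, we assume the hypotheses of Theorem~\ref{criterion}, and set
\[
\delta = \Vol(P) \quad \mbox{ and } \quad \nu = V(Q, P, \ldots, P).
\]
Fix a monomial $\tau$ of degree one in $K[\Lambda]$. Let $y \in R$ be a general linear combination of the monomials $z^u$ for $u \in Q \cap \Lambda$. Then $y = \tau^3 g$, where $g$ is a regular function on the torus $T = \Spec K[\Lambda_0]$, and we write $D \subset T$ for the zero scheme of $g$.

Let $W$ be the span of the monomials $z^u$ for $u \in P \cap \Lambda$. Since $P$ is spanning, these monomials embed $T$ in the projective space whose space of linear forms is $W$. The closure $X$ of $T$ has dimension $d-1$ and degree $\delta$. We say that $d-1$ linear forms are \emph{transverse} if their zero scheme in $X$ is finite, reduced, and contained in $T$, in which case it consists of $\delta$ points.

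\begin{lemma} \label{through a point}
For any point $p$ in $T$, a general $(d-1)$-tuple of linear forms vanishing at $p$ is transverse.
\end{lemma}

\begin{proof}
This is clear if $X$ is a linear space, so suppose it is not. Let $\Sigma$ be the closed set of points in $T$ whose embedded tangent space contains $p$. If $\Sigma$ were all of $T$ then, translating by the torus, every embedded tangent space would contain $T$, and $X$ would be linear. So $\Sigma \cup (X \smallsetminus T)$ has dimension at most $d-2$, and $d-1$ general forms vanishing at $p$ have no other common zero in this set. Their differentials at $p$ are independent.

If $p'$ is in $T \smallsetminus \Sigma$, the differentials of the forms vanishing at both $p$ and $p'$ span the cotangent space of $T$ at $p'$. So, among tuples vanishing at $p$, those that vanish at $p'$ with dependent differentials have codimension $d$. Since $p'$ varies in a family of dimension $d-1$, a general tuple has no such zero.
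\end{proof}

Given $f = (f_1, \ldots, f_d)$ in $W^d$ and $t \in K$, let $Z_t$ be the zero scheme in $X$ of the forms
\[
f_1 - t f_2, \ f_3, \ \ldots, \ f_d.
\]
We say that $t$ is \emph{good} if these forms are transverse, and we write $k_t$ for the number of points in $Z_t \cap D$.

\begin{proposition} \label{general position}
For general $f$ in $W^d$, the following hold.
\begin{enumerate}
\item The forms $f_1, \ldots, f_d$ have no common zero on $X$.
\item The value $t = 0$ is good, and $k_0 = 0$.
\item The sum of the $k_t$, over all $t \in K$, is $\nu$.
\item If $k_t$ is positive then $t$ is good.
\end{enumerate}
\end{proposition}

\begin{proof}
The first two statements follow from Bertini's theorem and dimension counts, since $X$ has dimension $d-1$ and $D$ has dimension $d-2$.

Since $\nu$ is positive, $Q$ is not a point, so it contains two lattice points whose difference is primitive. The corresponding character of $T$ has nowhere vanishing differential, in any characteristic. Therefore, the vanishing of both $g$ and $dg$ at a given point imposes at least two independent linear conditions on the coefficients of $y$. It follows that the singular locus of the scheme $D$ has dimension at most $d-3$. The general forms $f_3, \ldots, f_d$ have no common zero on this locus, and they cut out a reduced finite subscheme of $D$, by Bertini's theorem. This subscheme has $\nu$ points, by Proposition~\ref{Bernstein}. A general $f_2$ vanishes at none of them, so each lies in exactly one $Z_t$. This proves (3).

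For (4), consider the pairs $(f,p)$ in $W^d \times D$ such that $f_3, \ldots, f_d$ vanish at $p$ and $f_2$ does not, and for each such pair set $t = f_1(p)/f_2(p)$. The pairs with a fixed $p$ form an irreducible variety of dimension $\dim W^d - (d-2)$. On this variety, $(f_1 - t f_2, f_3, \ldots, f_d)$ runs through all tuples that vanish at $p$. By Lemma~\ref{through a point}, the pairs for which $t$ is not good lie in a proper closed subset. Letting $p$ vary in $D$, we find that all such pairs form a constructible set of dimension less than $\dim W^d$, and its projection misses a general $f$.
\end{proof}

Now let $x_1, \ldots, x_d$ be general linear combinations of the minimal monomial generators of $\m$. The monomials in $W$ are among these generators, and we let $f_i$ be the part of $x_i$ that lies in $W$. Then $f$ satisfies Proposition~\ref{general position}, and $x$ generates a reduction of $\m$. Since $R$ is Cohen--Macaulay, it is free of rank $e(R)$ over
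\[
A = K[[x_1, \ldots, x_d]].
\]
The elements $x_i$ define a morphism from the blowup of $\m$ to $\P^{d-1}$. Write $s = x_2$. The fiber over $[t : 1 : 0 : \cdots : 0]$ is the spectrum of
\[
\OO_t = R[\m/s] \, / \, (x_1/s - t, \, x_3/s, \, \ldots, \, x_d/s).
\]
Because $\m$ is integral over $xR$, the ring $R[\m/s]$ is finite over $A[x_1/s, \ldots, x_d/s]$. So $\OO_t$ is finite over $K[[s]]$, and is a product of complete local rings.

\begin{proposition} \label{branches}
Suppose $t$ is good, and let $p_1, \ldots, p_\delta$ be the points of $Z_t$. Then there is a decomposition
\[
\OO_t = K[[\tau]]^{\delta} \times \OO'_t
\]
with the following properties. In the $j$-th copy of $K[[\tau]]$, the element $s$ has order two, and $y$ has order at least three, with equality exactly when $p_j$ is not in $D$. In $\OO'_t$, the element $y$ is a multiple of $s^2$.
\end{proposition}

\begin{proof}
Consider the blowup of the monomial maximal ideal in $\Spec K[\sigma \cap \Lambda]$, which has the same closed fiber as the blowup of $\m$, and the same complete local rings along it. Let $U$ be the open set where each of the monomials in $W$ generates the exceptional ideal. The coordinate ring of $U$ is generated by monomials of nonnegative degree. It contains $K[\Lambda_0]$, because $P$ is spanning, and it contains a monomial $z^{u-v}$ of degree one, where $u \in Q$ and $v \in P$. Hence
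\[
U = \Spec K[\Lambda_0][\tau],
\]
and the closed fiber meets $U$ in the set $\{\tau = 0\}$, which we identify with $T$.

On $U$, the function $x_i/\tau^2$ is regular and restricts to $f_i/\tau^2$ on $T$. The form $f_2$ does not vanish at $p_j$, by Proposition~\ref{general position}(1). So the closed points of $\Spec \OO_t$ in $U$ are exactly the $p_j$, and $s$ is a unit times $\tau^2$ at each of them. Since $t$ is good, the equations defining $\OO_t$ restrict to local coordinates on $T$ at $p_j$. The corresponding local factor of $\OO_t$ is therefore $K[[\tau]]$, and the order of $y = \tau^3 g$ in this factor is as stated.

Now let $p$ be a closed point of $\Spec \OO_t$ outside $U$. For $u \in S_+$, let $c_u$ be the value of $z^u/s$ at $p$. We claim that $c_v$ is nonzero for some vertex $v$ of $\Gamma$ outside $P$. Suppose not. The primitive generators of the rays of $\sigma$ are vertices of $\Gamma$, so every $u \in S_+$ satisfies a relation
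\[
k u = \sum_v n_v v, \quad \mbox{ with } \quad \sum_v n_v \geq k > 0,
\]
where $v$ runs over the vertices of $\Gamma$, and $k$ and the $n_v$ are nonnegative integers. Then
\[
(z^u/s)^k = s^{\sum n_v - k} \prod_v (z^v/s)^{n_v}.
\]
Since $s$ vanishes at $p$, the value $c_u$ can be nonzero only if $\sum n_v = k$ and every vertex that occurs is in $P$, which forces $u$ to be in $P$. The values $c_u$ for $u \in P \cap \Lambda$ are not all zero, because $x_2/s = 1$, and they satisfy the homogeneous equations of $X$. They therefore define a point of $Z_t$. This point is in $T$, so all of these values are nonzero and $p$ is in $U$. This contradiction proves the claim.

So $z^v$ is a unit times $s$ at $p$, for some vertex $v$ outside $P$. By condition (2) of Theorem~\ref{criterion}, $y z^v$ is in $\m^3$, and $\m^3 \OO_t = s^3 \OO_t$. Hence $y$ is a multiple of $s^2$ in the local factor at $p$.
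\end{proof}

\section{Generators of modules} \label{generators}

We now attach a pencil of matrices to each module, and show that a module close to being Ulrich would give a pencil with too many degenerations.

Let $M$ be a finitely generated $R$-module of rank $r$. Since $x$ generates a reduction of $\m$, the multiplicity $e = e(M)$ is equal to $e(x;M)$ and to the rank of $M$ over $A$. Set
\[
n = \ell(M/xM), \qquad \chi = n - e, \qquad \eta = n - \mu(M).
\]
Then $\chi = \chi_1(x;M)$ and $\eta = \ell(\m M / xM)$.

Choose a surjection $A^n \rightarrow M$, and lift multiplication by $y$ to an $n \times n$ matrix $Y$ over $A$. Modulo $(x)^2$, we can write $Y = Y_0 + \sum x_i Y_i$, where the $Y_i$ have entries in $K$. For $t \in K$, let
\[
\q_t = (x_1 - ts, \, x_3, \, \ldots, \, x_d) \subset A,
\]
so $A/\q_t = K[[s]]$. Modulo $\q_t$ and $s^2$, the matrix $Y$ induces a $K$-linear endomorphism of $(K[s]/s^2)^n$, with block form
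\[
Y(t) = \begin{pmatrix} Y_0 & 0 \\ t Y_1 + Y_2 & Y_0 \end{pmatrix}.
\]
Let $\rho(t)$ be its rank.

To estimate $\rho(t)$, fix a good value $t$, and consider the fiber
\[
E = M \otimes_A K((s))
\]
of $M$ at $\q_t$. Its dimension over $K((s))$ is between $e$ and $n$. It is a module over
\[
R \otimes_A K((s)) = \OO_t[1/s] = K((\tau))^\delta \times \OO'_t[1/s],
\]
and we write $r_j$ for the dimension of its component over the $j$-th copy of $K((\tau))$.

\begin{lemma} \label{ranks}
Each $r_j$ is at least $r$, and $\sum_j (r_j - r) \leq \chi/2$.
\end{lemma}

\begin{proof}
Let $B$ be the completion of the local ring of $A$ at $\q_t$. It is a domain with residue field $K((s))$. The decomposition of $R \otimes_A K((s))$ lifts to a decomposition
\[
R \otimes_A B = R_1 \times \cdots \times R_\delta \times R'.
\]
Each $R_j$ is free over $B$, and has rank two because $s$ has order two in $K[[\tau]]$. The module $M \otimes_A B$ splits accordingly. Now $M \otimes_A \Frac(A)$ is free of rank $r$ over $R \otimes_A \Frac(A)$, so the $j$-th summand of $M \otimes_A B$ has rank $2r$ over $B$. Its minimal number of generators over $B$ is $2r_j$. For every summand, including the one over $R'$, the number of generators is at least the rank. The sum of the differences is $\dim E - e$, which is at most $\chi$.
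\end{proof}

Let $M_t$ be the image of $M$ in $E$, and let $\widetilde M_t = \OO_t M_t$. Both are free $K[[s]]$-modules of rank $\dim E$.

\begin{lemma} \label{colength}
There is a constant $c_t$, independent of $M$, such that $\ell(\widetilde M_t / M_t) \leq c_t \eta$.
\end{lemma}

\begin{proof}
The ring $\OO_t$ is finite over $R$, and it is generated as an $R$-algebra by fractions $h/s$ with $h \in \m$. So it has module generators $w_0 = 1, w_1, \ldots, w_c$ such that each $w_i$, for $i > 0$, is equal to $(h/s) w_j$ for some $j < i$ and some $h \in \m$. Then $(w_i M_t + w_j M_t)/w_j M_t$ is a quotient of
\[
\big( (h/s) M_t + M_t \big) / M_t \ \cong \ (h M_t + s M_t)/ s M_t.
\]
The latter is contained in $\m M_t / s M_t$, which is a quotient of $\m M / x M$. Hence each term of the sum $\widetilde M_t = w_0 M_t + \cdots + w_c M_t$, after the first, adds at most $\eta$ to the length, and we may take $c_t = c$.
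\end{proof}

\begin{proposition} \label{estimate}
If $t$ is good then
\[
| \rho(t) - (\delta - k_t) r | \leq 3 \chi + c_t \eta.
\]
\end{proposition}

\begin{proof}
Consider the maps
\[
(K[s]/s^2)^n \rightarrow M_t / s^2 M_t \rightarrow \widetilde M_t / s^2 \widetilde M_t.
\]
The first is surjective, and its kernel has dimension $2(n - \dim E) \leq 2 \chi$. The second is a map between spaces of equal dimension, so its kernel and cokernel both have dimension at most $c_t \eta$, by Lemma~\ref{colength}. The composition intertwines $Y(t)$ with multiplication by $y$. By (\ref{intertwine}), $\rho(t)$ differs by at most $2 \chi + c_t \eta$ from the rank of $y$ on $\widetilde M_t / s^2 \widetilde M_t$.

We compute this rank using Proposition~\ref{branches}. On the component over $\OO'_t$, the element $y$ acts as zero. The $j$-th component of $\widetilde M_t$ is free of rank $r_j$ over $K[[\tau]]$, so its reduction modulo $s^2$ is $(K[\tau]/\tau^4)^{r_j}$. Here $y$ has rank $r_j$ if $p_j$ is not in $D$, and rank zero otherwise. The total rank is therefore a sum of $\delta - k_t$ of the numbers $r_j$. By Lemma~\ref{ranks}, it is within $\chi/2$ of $(\delta - k_t) r$.
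\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $t_1, \ldots, t_m$ be the values of $t$ for which $k_t$ is positive. By Proposition~\ref{general position}, they are good, and $k_{t_1} + \cdots + k_{t_m} = \nu$. In particular, $m$ is at least one. Let $C$ be the maximum of $3, c_0, c_{t_1}, \ldots, c_{t_m}$. Neither $m$ nor $C$ depends on $M$. Set $b = C(\chi + \eta)$.

Let $\rho$ be the generic rank of $Y(t)$. Applying Proposition~\ref{estimate} at zero and at each $t_i$ gives
\[
\rho \geq \rho(0) \geq \delta r - b \quad \mbox{ and } \quad \sum_{i=1}^m \rho(t_i) \leq m \delta r - \nu r + m b.
\]
On the other hand, Lemma~\ref{pencil} gives $(m-1) \rho \leq \sum \rho(t_i)$. Combining these three inequalities, we find
\[
(\nu - \delta) r \leq (2m-1) C (\chi + \eta).
\]
Since $e = e(R) r$, this says that $\chi + \eta \geq \varepsilon e$, where
\[
\varepsilon = \frac{\nu - \delta}{(2m-1)\, C\, e(R)}
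\]
is positive by condition (1). Substituting $\eta = e + \chi - \mu(M)$ gives
\[
\mu(M) \leq (1 - \varepsilon) e + 2 \chi,
\]
as required. For a weakly lim Ulrich sequence, dividing this inequality by $\mu(M_i)$ and passing to the limit would give $1 \leq 1 - \varepsilon$.
\end{proof}

\section{Quotient singularities} \label{quotients}

To prove Theorem~\ref{almost all}, we construct one simplicial example in each dimension, and then show that the hypotheses of Theorem~\ref{criterion} survive when its cone is slightly enlarged.

Fix $d \geq 3$, and let $N = 2d - 3$. Write points of $\Lambda = \Z^{d-2} \times \Z \times \Z$ as $(a,b,h)$, with $\deg(a,b,h) = h$. Let $e_1, \ldots, e_{d-2}$ be the standard basis for $\Z^{d-2}$, and let $\one$ be its sum. Let $P$ be the simplex whose vertices $v_1, \ldots, v_d$ are
\[
(\one, 0, 2), \quad (\one, 2, 2), \quad \mbox{ and } \quad (\one + N e_i, 1, 2) \ \mbox{ for } 1 \leq i \leq d-2.
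\]
The cone $\sigma$ over $P$ is cut out by the inequalities
\[
a_i \geq h/2 \quad \mbox{ and } \quad \sum_i (a_i - h/2) \leq N \min \{ b, h - b \}.
\]
Let $Q$ be the lattice polytope given by
\[
h = 3, \quad 1 \leq b \leq 2, \quad a_i \geq 2, \quad \mbox{ and } \quad \sum_i (a_i - 2) \leq d - 1.
\]
When $d$ is three, this is Example~\ref{threefold}.

\begin{lemma} \label{model}
The cone $\sigma$ has no lattice points of degree one, $P$ is spanning, $Q$ is in the interior of $\sigma$, and $V(Q, P, \ldots, P) > \Vol(P)$.
\end{lemma}

\begin{proof}
A lattice point of degree one in $\sigma$ would have $b = 0$ or $b = 1$, which forces $a_i = 1/2$. The simplex $P$ is spanning because it contains $(\one, 0, 2)$, $(\one, 1, 2)$, and each $(\one + e_i, 1, 2)$. On $Q$, we have $a_i > 3/2$ and
\[
\sum_i (a_i - 3/2) \leq d - 1 + \frac{d-2}{2} < N \leq N \min \{ b, 3 - b \},
\]
so $Q$ is in the interior of $\sigma$.

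The simplex circumscribed about $Q$, with the same outer facet normals as $P$, is given by
\[
a_i \geq 2 \quad \mbox{ and } \quad \sum_i (a_i - 2) \leq d - 1 + N \min \{ b - 1, 2 - b \}.
\]
Its edge in the $b$-direction has length $1 + 2(d-1)/N$, which is greater than two. The corresponding edge of $P$ has length two, so the last assertion follows from (\ref{circumscribed}).
\end{proof}

Let $\xi_1, \ldots, \xi_d$ be the linear functions dual to $v_1, \ldots, v_d$. For a small real matrix $\gamma = (\gamma_{ij})$ with positive entries, set
\[
\xi_i^\gamma = \xi_i + \sum_j \gamma_{ij} \xi_j,
\]
and let $\sigma^\gamma$ be the simplicial cone on which every $\xi^\gamma_i$ is nonnegative. It contains $\sigma$.

\begin{proposition} \label{perturbation}
There is a constant $\theta > 0$ such that, if $0 < \gamma_{ij} < \theta$ for all $i$ and $j$ and $\sigma^\gamma$ is rational, then $\sigma^\gamma$, $P$, and $Q$ satisfy the hypotheses of Theorem~\ref{criterion}.
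\end{proposition}

\begin{proof}
Choose $\theta < 1/2$ so small that the $\xi_i^\gamma$ are independent and the following three conditions hold. First, $\deg \geq \sum \xi_i^\gamma$ on $\sigma^\gamma$. This is possible because $\deg = 2 \sum \xi_i$. Second, every lattice point in the parallelepiped $\{ 0 \leq \xi_i^\gamma \leq 3 \}$ is in $\sigma$. This is possible because these parallelepipeds converge to a compact subset of $\sigma$ as $\gamma$ tends to zero. Third, $\xi_j \geq 2 \theta$ on $Q$ for every $j$. This is possible because $Q$ is in the interior of $\sigma$.

Let $\Gamma^\gamma$ be the Newton polyhedron of $\sigma^\gamma$. A lattice point of $\sigma^\gamma$ outside $\sigma$ satisfies $\xi_i^\gamma > 3$ for some $i$, and hence has degree greater than three. By Lemma~\ref{model}, it follows that $P$ is a bounded spanning facet of $\Gamma^\gamma$ of height two, and that condition (1) holds.

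For condition (2), let $v$ be a vertex of $\Gamma^\gamma$ outside $P$. A point of $\sigma$ of degree greater than two is in the relative interior of a ray $\{ \lambda w \ | \ \lambda \geq 1 \}$, with $w \in P$, and this ray is contained in $\Gamma^\gamma$. So $v$ is not in $\sigma$, and $\xi_i^\gamma(v) > 3$ for some $i$. If $u$ is a lattice point of $Q$, then
\[
\xi_i^\gamma(u + v - 2 v_i) > 3 - 2(1 + \theta) > 0,
\]
and for $j \neq i$ we have
\[
\xi_j^\gamma(u + v - 2 v_i) \geq \xi_j(u) - 2 \gamma_{ji} > 0.
\]
Therefore $u + v = v_i + v_i + (u + v - 2v_i)$ is a sum of three nonzero lattice points of $\sigma^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{almost all}]
Let $\Omega$ be the set of linear isomorphisms from $\Lambda_\R$ to $\R^d$ of the form $(\lambda_1 \xi_1^\gamma, \ldots, \lambda_d \xi_d^\gamma)$, with $\lambda_i > 0$ and $0 < \gamma_{ij} < \theta$. This is an open set of isomorphisms, and each of them carries the corresponding cone $\sigma^\gamma$ onto $\R^d_{\geq 0}$. Let $\cU \subset \cL$ be the set of lattices of covolume one that are images of $\Lambda$ under elements of $\Omega$. Then $\cU$ is nonempty, open, and invariant under positive diagonal matrices of determinant one. By Proposition~\ref{ergodic}, it has measure one. Since $\cU$ is open, Proposition~\ref{Hecke} shows that the proportion of points $a$ in $\P^{d-1}(\F_q)$ such that $q^{-1/d} \Lambda_a$ is in $\cU$ tends to one.

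For any such $a$, there is an isomorphism of lattices from $\Lambda$ to $\Lambda_a$ that carries some $\sigma^\gamma$ onto $\R^d_{\geq 0}$. In particular, $\sigma^\gamma$ is rational, and $R_a$ is isomorphic to $K[[\sigma^\gamma \cap \Lambda]]$. By Proposition~\ref{perturbation} and Theorem~\ref{criterion}, $R_a$ has no weakly lim Ulrich sequence.
\end{proof}

\begin{remark}
The constant $\varepsilon$ in Theorem~\ref{criterion} depends on the singularity, and we have not determined its best value. It is at most $1 - 1/d!$, by the toric form of the standard lower bound for Hilbert--Kunz multiplicity. Indeed, for any toric singularity, $K[[\sigma \cap \frac{1}{k} \Lambda]]$ is a maximal Cohen--Macaulay $R$-module of rank $k^d$. Each point of $\frac{1}{k}\Lambda$ in $\sigma \smallsetminus \Gamma$ gives a minimal generator, and the number of such points is asymptotic to $k^d e(R)/d!$. We do not know whether the supremum of $\mu(M)/e(M)$, over maximal Cohen--Macaulay modules, has a positive lower bound that holds for toric singularities of all dimensions.
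\end{remark}

\end{document}
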